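\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hb}{\widehat\beta}
\newcommand{\htau}{\widehat\tau}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}

\title{A Short Proof of the Convergence Rates of\\ Pivotal Linear Discriminant Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the parameter estimation theorem of Fang, Mei, Shi, Xu and Zhao for PANDA, their tuning-insensitive method for high-dimensional linear discriminant analysis. We give a short proof of the full theorem whose only probabilistic tools are the Gaussian and chi-squared tail bounds. It needs no restricted eigenvalue theorem and no approximate support: the error bounds follow from an estimate for one ratio of norms. We also deduce the misclassification rate when the signal-to-noise ratio is bounded below.
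\end{abstract}

\section{Introduction}
We study the classification of two Gaussian populations $N(\mu^{(0)},\Sigma)$ and $N(\mu^{(1)},\Sigma)$ on $\mathbb R^p$, given $n$ observations from each. The Bayes rule projects a new point onto $\beta^*=\Sigma^{-1}\mu_d$, where $\mu_d=\mu^{(1)}-\mu^{(0)}$, and its error is determined by the signal-to-noise ratio $\Delta=(\beta^{*\top}\Sigma\beta^*)^{1/2}$. When $p$ exceeds $n$, the sample covariance matrix cannot be inverted, but a sparse $\beta^*$ can still be estimated directly.

The linear programming discriminant of \citet{CL} does this by constrained $\ell_1$ minimization, with a tuning parameter that depends on $\Delta$. The AdaLDA rule of \citet{CZ} estimates $\Delta$ in a preliminary stage and attains the minimax rates. Building on \citet{GT}, \citet{F} introduced PANDA, which estimates $\beta^*$ and $\Delta$ in one convex program. Their main theorem bounds the $\ell_1$ and $\ell_2$ errors for $\beta^*$ and the relative error for $\Delta^2$, over weakly sparse classes.

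The original proof, which is the only one we know, goes through six lemmas. It thresholds $\beta^*$ and places the error $\delta=\hb-\beta^*$ in a restricted set built from the large coordinates. It then invokes the restricted eigenvalue theorem of \citet{RWY10}, which rests on Gaussian comparison, concentration of measure and peeling. The three bounds are derived in turn, each from those before it.

In this paper, we keep the opening step of that proof, a comparison of the solution with the true parameter, and replace the rest by an estimate for the ratio
\[
t=\norm{\delta}_2^2/\norm{\delta}_1 .
\]
H\"older's inequality bounds both norms of $\delta$ by powers of $t$, so no support has to be chosen. To bound $t$, we expand a square around $\Sigma^{-1}\delta$. This requires the sample covariance to be accurate only on $2p+1$ fixed vectors, which a union bound provides.

\medskip
\noindent\textbf{Paper Organization.} Section~\ref{sec:back} recalls the model and the estimator. Section~\ref{sec:stat} states the results, and Section~\ref{sec:proof} proves them. Section~\ref{sec:disc} relates the argument to earlier work. Appendix~\ref{app:lem} proves the two lemmas, and Appendix~\ref{app:ex} gives an example on sharpness that the proofs do not use.

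\medskip
\noindent\textbf{Notations.} We write $e_1,\dots,e_p$ for the standard basis, $\norm{v}_\Sigma=(v^\top\Sigma v)^{1/2}$, and $\Phi$ for the standard normal distribution function. Throughout, $n,p\ge2$ and
\[
\eps=\sqrt{\frac{\log p}{n}},\qquad \sigma=\max_j\Sigma_{jj}^{1/2},\qquad m=\norm{\mu_d}_\infty .
\]

\section{Background}\label{sec:back}

\subsection{Problem Setup}
We observe independent vectors $X_i^{(\ell)}\sim N(\mu^{(\ell)},\Sigma)$ for $1\le i\le n$ and $\ell=0,1$. Let $\hmu^{(0)},\hmu^{(1)}$ be the sample means, and put $\hmu_d=\hmu^{(1)}-\hmu^{(0)}$ and $\hmu_m=(\hmu^{(0)}+\hmu^{(1)})/2$. Let $\hS$ be the pooled sample covariance matrix and $\hs=\max_j\hS_{jj}^{1/2}$. The divisors $2n$ and $2n-2$ for $\hS$ both appear in \citet{F}, and we allow either.

An estimate $\hb$ assigns a new point $Z$ to class $1$ when $\hb^\top(Z-\hmu_m)>0$. We denote by $\cR(\hb)$ the misclassification rate of this rule under equal priors. The Bayes error is $\cR^*=\Phi(-\Delta/2)$.

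\subsection{The PANDA Method}
The estimator $(\hb,\htau)$ of $(\beta^*,\Delta)$ is any solution of
\begin{equation}\label{panda}
\min_{\beta,\tau}\ \norm{\beta}_1+c\tau^2\quad\text{subject to}\quad
\norm{\hS\beta-\hmu_d}_\infty\le\lambda\hs(\tau+1),\quad \sqrt{\beta^\top\hS\beta}\le\tau,
\end{equation}
with the tuning parameters of \citet{F},
\[
c=\frac1{8(\norm{\hmu_d}_\infty+4\hs\eps)},\qquad \lambda=20\eps .
\]

\section{Statistical Properties}\label{sec:stat}
For $q\in[0,1)$ and $R>0$, let $\mathbb B_q(R)=\{\beta:\sum_j|\beta_j|^q\le R\}$, with the convention $0^0=0$. We work under the original assumptions, in which $R$ and $M$ may vary with $n$ and $p$.

\begin{assumption}\label{as1}
We have $\norm{\mu_d}_\infty\ge a$ for a constant $a>0$.
\end{assumption}

\begin{assumption}\label{as2}
The eigenvalues of $\Sigma$ lie in $[M^{-1},M]$.
\end{assumption}

The following is Theorem 1 of \citet{F}, with explicit constants.

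\begin{theorem}[Parameter Estimation]\label{thm}
Let Assumptions~\ref{as1} and~\ref{as2} hold, let $\beta^*\in\mathbb B_q(R)$ with $q\in[0,1)$ and $R>0$, and suppose that
\begin{equation}\label{n}
n\ge10^6\,a^{-2}\Delta^2\sigma^2M^{2+\frac1{1-q}}R^{\frac2{1-q}}\log p .
\end{equation}
Then, with probability at least $1-4/p-2e^{-n/5000}$, every solution of \eqref{panda} satisfies
\begin{align*}
\norm{\hb-\beta^*}_1&\le C(\Delta+1)(\sigma M)^{1-q}R\Big(\frac{\log p}n\Big)^{(1-q)/2},\\
\norm{\hb-\beta^*}_2&\le C(\Delta+1)(\sigma M)^{1-q/2}\sqrt R\Big(\frac{\log p}n\Big)^{1/2-q/4},\\
\frac{|\htau^2-\Delta^2|}{\Delta^2}&\le C(1+\Delta^{-1})\sigma^{1-q/2}M^{3/2-q}R\Big(\frac{\log p}n\Big)^{(1-q)/2},
\end{align*}
where $C=2\cdot10^5\max\{1,a\}$.
\end{theorem}

\begin{remark}
As in the original statement, the constant in \eqref{n} is absolute. The constants in the three bounds are left unspecified there. Ours is free of $q$, $R$, $M$ and $\Delta$, and Appendix~\ref{app:ex} shows that its dependence on $a$ cannot be removed. When $R\ge1$, condition \eqref{n} forces $n\ge10^6\log p$, so the probability is $1-O(p^{-1})$.
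\end{remark}

We next record a consequence for classification. Here the solution of \eqref{panda} is selected as a measurable function of $(\hmu_d,\hS)$.

\begin{corollary}[Misclassification Rate]\label{cor}
In the setting of Theorem~\ref{thm}, suppose also that $\Delta\ge c_L>0$. Then, with probability at least $1-6/p-2e^{-n/5000}$,
\[
\cR(\hb)-\cR^*\le C'\exp\Big(-\frac{\Delta^2}8\Big)\sigma^{2-q}M^{1-q}\Delta R\Big(\frac{\log p}n\Big)^{1-q/2},
\]
where $C'$ depends only on $a$ and $c_L$.
\end{corollary}

\begin{remark}
Since $\sigma^2\le M$, this rate is at most that of Theorem 3 in \citet{F}. That theorem is stated without $c_L$ and with an absolute constant, and we do not claim that form. The condition $\Delta\ge c_L$ is part of the class on which minimax optimality is asserted, and it is automatic for bounded $M$. We also do not treat their Theorem 2, a variant that assumes the second constraint in \eqref{panda} to be active.
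\end{remark}

\section{Proofs of the Main Results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm}}
Let $\delta=\hb-\beta^*$ and $t=\norm\delta_2^2/\norm\delta_1$, with $t=0$ if $\delta=0$. Put
\[
D=\max\{1,a,\Delta\},\qquad \eta=1000\,D\sigma M\eps,\qquad B=R\eta^{1-q}.
\]
We prove that
\begin{equation}\label{goal}
\norm\delta_1\le16B,\qquad \norm\delta_2^2\le16B\eta,\qquad |\htau^2-\Delta^2|\le200\,\sigma\Delta B .
\end{equation}
These imply the theorem, because $D\le\max\{1,a\}(\Delta+1)$ and $\sigma^{2-q}\le\sigma^{1-q/2}M^{1/2}$.

We use two lemmas. Let $v_j=\Sigma^{-1}e_j/M$ and $V=\{\beta^*,e_1,\dots,e_p,v_1,\dots,v_p\}$, and consider the events
\begin{align*}
\cE_1&=\big\{\norm{\hmu_d-\mu_d}_\infty\le3\sigma\eps\ \text{ and }\ \hs\ge0.95\,\sigma\big\},\\
\cE_2&=\big\{|u^\top(\hS-\Sigma)v|\le8\eps\norm u_\Sigma\norm v_\Sigma\ \text{ for all }u,v\in V\big\}.
\end{align*}

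\begin{lemma}\label{lem:ev}
We have $\PP(\cE_1)\ge1-2/p-2e^{-n/5000}$. If $\eps\le1/16$, then $\PP(\cE_2)\ge1-2/p$.
\end{lemma}

\begin{lemma}\label{lem:int}
If $\beta^*\in\mathbb B_q(R)$ and $\norm{\beta^*+\delta}_1\le\norm{\beta^*}_1+\frac12\norm\delta_1$, then $\norm\delta_1\le16Rt^{1-q}$.
\end{lemma}

Whenever Lemma~\ref{lem:int} applies, the first two bounds in \eqref{goal} follow from the single inequality $t\le\eta$.

\medskip
\noindent\textbf{The sample size condition.} We have $M^{-1/2}\le\sigma\le M^{1/2}$, and $a\le m\le\sigma\Delta$ by Cauchy--Schwarz. Also $\Delta^2=\mu_d^\top\beta^*\le m\norm{\beta^*}_1$, so
\begin{equation}\label{R}
R\ge\norm{\beta^*}_1^q\ge(\Delta/\sigma)^q .
\end{equation}
Condition \eqref{n} can be written as $\sqrt MR\,(1000\,\sigma M\eps\Delta/a)^{1-q}\le1$, that is, as $\sqrt MB\le(aD/\Delta)^{1-q}$. Since $a/\Delta\le\sigma\le\sqrt M$, this gives
\begin{equation}\label{B}
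B\le D,\qquad mB\le\sigma\Delta B\le\Delta^q(aD)^{1-q}\le D^2 .
\end{equation}
If $\Delta\ge1$, then $\sqrt MR\ge1$ by \eqref{R}, and therefore
\begin{equation}\label{large}
1000\,\sigma M\eps\Delta\le a\le m\qquad(\Delta\ge1).
\end{equation}

\noindent\textbf{Weak signal.} Suppose that $m\le16\sigma\eps$. On $\cE_1$ we have $\norm{\hmu_d}_\infty\le19\sigma\eps\le\lambda\hs$, so $(0,0)$ is feasible and is the only solution. Thus $\delta=-\beta^*$, Lemma~\ref{lem:int} applies, and $\norm\delta_2^2/M\le\Delta^2\le m\norm\delta_1$. It follows that $t\le Mm\le\eta$ and $|\htau^2-\Delta^2|\le\sigma\Delta\norm\delta_1$, which proves \eqref{goal}.

From now on, $m>16\sigma\eps$. Together with \eqref{large}, this gives
\begin{equation}\label{strong}
16\,\sigma\eps\max\{1,\Delta\}\le m .
\end{equation}
In particular $\eps\le1/16$, because $m\le\sigma\Delta$. We work on $\cE_1\cap\cE_2$.

\medskip
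\noindent\textbf{Comparison with $\beta^*$.} Let $\tau^*=(\beta^{*\top}\hS\beta^*)^{1/2}$. The two events and \eqref{strong} give
\begin{equation}\label{facts}
\hs\le\tfrac54\sigma,\qquad \tfrac12\Delta\le\tau^*\le\tfrac54\Delta,\qquad
\norm{\hS\beta^*-\mu_d}_\infty\le8\sigma\eps\Delta\le\tfrac12m,\qquad 6m\le\frac1c\le12m .
\end{equation}
Hence $\norm{\hS\beta^*-\hmu_d}_\infty\le\sigma\eps(8\Delta+3)\le\lambda\hs(\tau^*+1)$, so $(\beta^*,\tau^*)$ is feasible. The constraint $\htau^2\ge\hb^\top\hS\hb$ and the optimality of $(\hb,\htau)$ now yield
\begin{equation}\label{sand}
-3m\norm\delta_1\le2\delta^\top\hS\beta^*\le\htau^2-\tau^{*2}\le\frac{\norm{\beta^*}_1-\norm{\hb}_1}c\le12m\norm\delta_1 .
\end{equation}
Comparing the first and fourth terms gives $\norm{\hb}_1\le\norm{\beta^*}_1+\frac12\norm\delta_1$, so Lemma~\ref{lem:int} applies. Since both pairs are feasible, we also have
\begin{equation}\label{sup}
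\norm{\hS\delta}_\infty\le\lambda\hs(\htau+\tau^*+2)\le25\,\sigma\eps\Big(5D+\sqrt{12m\norm\delta_1}\Big).
\end{equation}

\noindent\textbf{Upper bound for $t$.} Let $w=\Sigma^{-1}\delta/M=\sum_j\delta_jv_j$. We have $\norm{e_j}_\Sigma\le\sigma$ and $\norm{v_j}_\Sigma\le M^{-1/2}\le\min\{1,\sigma\}$. By bilinearity, replacing $\hS$ by $\Sigma$ therefore changes each of $w^\top\hS\delta$ and $w^\top\hS w$ by at most $8\sigma\eps\norm\delta_1^2$. Moreover, $w^\top\Sigma w\le\norm\delta_2^2/M=w^\top\Sigma\delta$. Expanding $(\delta-w)^\top\hS(\delta-w)\ge0$, we obtain
\begin{equation}\label{square}
\norm\delta_1\norm{\hS\delta}_\infty\ge\delta^\top\hS\delta\ge2w^\top\hS\delta-w^\top\hS w\ge\frac{\norm\delta_2^2}M-24\,\sigma\eps\norm\delta_1^2 .
\end{equation}
Let $r=\max\{1,t/\eta\}$, so that $\norm\delta_1\le16rB$ by Lemma~\ref{lem:int}. Then \eqref{square}, \eqref{sup} and \eqref{B} give
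\[
t\le25\,\sigma M\eps\Big(5D+\sqrt{12m\norm\delta_1}+\norm\delta_1\Big)\le25\,\sigma M\eps\,(5+14+16)\,rD=\tfrac78\,r\eta .
\]
This is impossible if $r>1$. Hence $t\le\eta$, and the first two bounds in \eqref{goal} hold.

\medskip
\noindent\textbf{Upper bound for $|\htau^2-\Delta^2|$.} The number $\eps\Delta/\sigma$ is at most $\Delta/\sigma$ and at most $\eta$. By \eqref{R},
\begin{equation}\label{small}
\eps\Delta/\sigma\le(\Delta/\sigma)^q\eta^{1-q}\le B .
\end{equation}
So \eqref{sand} and $\cE_2$ give $|\htau^2-\Delta^2|\le12m\norm\delta_1+8\eps\Delta^2\le200\,\sigma\Delta B$. \qed

\subsection{Proof of Corollary~\ref{cor}}
We stay on the event used above, and let $\lesssim$ hide constants depending on $a$ and $c_L$. Since $D\lesssim\Delta$, it is enough to show that $\cR(\hb)-\cR^*\lesssim e^{-\Delta^2/8}\sigma\eps B$. First,
\begin{equation}\label{pred}
\norm\delta_\Sigma^2\lesssim\sigma\eps\Delta B .
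\end{equation}
For a weak signal, this follows from $\norm\delta_\Sigma^2=\Delta^2\le16\sigma\eps\norm\delta_1$. Otherwise, $\cE_2$ gives $\norm\delta_\Sigma^2\le\norm\delta_1\norm{\hS\delta}_\infty+8\sigma^2\eps\norm\delta_1^2$, and we apply \eqref{sup}, \eqref{goal} and \eqref{B}.

Let $b=\hb/\norm{\hb}_\Sigma$, with $b=0$ if $\hb=0$, and put
\[
g=\tfrac12(\Delta-\mu_d^\top b),\qquad y=b^\top(\hmu_m-\mathbb E\hmu_m).
\]
If $b\ne0$, then $g=\frac\Delta4\norm{b-\beta^*/\Delta}_\Sigma^2$ and $\norm{b-\beta^*/\Delta}_\Sigma\le2\norm\delta_\Sigma/\Delta$. Hence $0\le g\le\min\{\Delta,\norm\delta_\Sigma^2/\Delta\}$, which is also true if $b=0$. The vector $\hmu_m$ is independent of $(\hmu_d,\hS)$ and has covariance $\Sigma/(2n)$. So $|y|\le\eps$ outside an event of probability $2/p$.

The risk is $\cR(\hb)=\frac12\sum_\pm\Phi(-\Delta/2+g\pm y)$, and $\Phi'(-\Delta/2+s)\le e^{-\Delta^2/8+\Delta s/2}$. Treating the shifts by $\pm y$ together and then the shift by $g$, we get
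\begin{align*}
\cR(\hb)-\cR^*&\le e^{-\Delta^2/8}\Big(\int_0^{|y|}\sinh(\Delta s/2)\,ds+g\,e^{\Delta(g+|y|)/2}\Big)\\
&\le e^{-\Delta^2/8}\,e^{\Delta(g+|y|)/2}\,(\Delta y^2+g).
\end{align*}
Here $g\lesssim\sigma\eps B$ by \eqref{pred}. Also $\Delta y^2\le\sigma\eps B$, by \eqref{small} or because $y=0$ for a weak signal.

It remains to check that $\Delta(g+|y|)\lesssim1$. If $\Delta<1$, then $g<1$ and $|y|\le1/16$. If $\Delta\ge1$, then \eqref{large} gives $\eps\Delta\le a$ and $\sigma\eps\Delta\le a$. Since $B\le(aD/\Delta)^{1-q}\lesssim1$, the claim follows from \eqref{pred}. \qed

\section{Conclusion and Discussion}\label{sec:disc}
We have derived the estimation rates of PANDA from a union bound, H\"older's inequality and the expansion of a square. We close with the sources of these steps.

The comparison \eqref{sand} and the bound \eqref{sup} are due to \citet{F}, who adapt the scheme of \citet{GT}. Lemma~\ref{lem:int} takes the place of the truncation argument commonly used for $\ell_q$ balls \citep{RWY11,NRWY}. Controlling the error through $\norm{\hS\delta}_\infty$ is in the spirit of the cone invertibility factors of \citet{YZ} and the sensitivities of \citet{GT}.

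Entrywise concentration is a known route to lower bounds for $\delta^\top\hS\delta$ when $n$ is quadratic in the sparsity; see \citet[Section 10]{vdGB}. \citet{CL} also work in that regime. Applied directly, this route puts $\sigma^2$ in place of $\sigma$ in \eqref{square}, and our argument would then need a constant in \eqref{n} that grows with $\sigma$. Expanding around $w$ avoids the loss. The entries of $\Sigma^{-1}\hS-I$ that this brings in are those controlled in the analysis of the debiased Lasso by \citet{JM}. Finally, the quadratic sample size is not a defect of the method of proof: by Appendix~\ref{app:ex}, the estimator itself requires it.

\appendix
\section{Proofs of the Lemmas}\label{app:lem}

\subsection{Proof of Lemma~\ref{lem:ev}}
We use the standard bound $\PP(|\chi_N^2/N-1|\ge x)\le2e^{-Nx^2/8}$ for $0<x<1$ \citep[Example 2.11]{W}. For fixed $w\ne0$, the ratio $w^\top\hS w/\norm w_\Sigma^2$ is distributed as $\kappa\chi^2_N/N$, where $N=2n-2\ge n$ and $\kappa\in\{1-1/n,1\}$. Therefore
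\begin{equation}\label{chi}
\PP\Big(|w^\top(\hS-\Sigma)w|>(x+1/n)\norm w_\Sigma^2\Big)\le2e^{-nx^2/8},\qquad 0<x<1 .
\end{equation}

Each coordinate of $\hmu_d-\mu_d$ is a centered Gaussian with variance at most $2\sigma^2/n$. So the first condition in $\cE_1$ fails with probability at most $2p\cdot p^{-9/4}\le2/p$. For the second, apply \eqref{chi} with $x=0.04$ and $w=e_j$, where $\Sigma_{jj}=\sigma^2$. We may assume $n\ge20$, since the claim is vacuous otherwise.

For $\cE_2$, rescale the vectors in $V$ to have unit $\Sigma$-norm. Apply \eqref{chi} with $x=7\eps$ to all $w=u\pm v$ with $u,v\in V$, noting that $1/n\le\eps$. The total failure probability is at most $4(2p+1)^2p^{-6}$. This is at most $2/p$ for $p\ge3$, and the claim is vacuous for $p=2$. When no failure occurs, polarization gives
\[
4\,|u^\top(\hS-\Sigma)v|\le8\eps\big(\norm{u+v}_\Sigma^2+\norm{u-v}_\Sigma^2\big)=32\eps .\tag*{\qedsymbol}
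\]

\subsection{Proof of Lemma~\ref{lem:int}}
Let $z_j=\min\{|\beta_j^*|,|\delta_j|\}$. Summing the inequalities $|\beta_j^*+\delta_j|-|\beta_j^*|\ge|\delta_j|-2z_j$ and using the hypothesis, we find $\norm\delta_1\le4\sum_jz_j$. By H\"older's inequality,
\[
\Big(\frac{\norm\delta_1}4\Big)^{2-q}\le\Big(\sum_jz_j\Big)^{2-q}\le\Big(\sum_jz_j^q\Big)\Big(\sum_jz_j^2\Big)^{1-q}\le R\,\big(t\norm\delta_1\big)^{1-q}.
\]
If $\delta\neq0$, divide by $\norm\delta_1^{1-q}$. If $\delta=0$, there is nothing to prove. \qed

\section{An Example on Sharpness}\label{app:ex}
Fix $M\ge1$ and $\gamma\ge2/\sqrt M$. Let $\zeta=(0,1,\dots,1)^\top$ and
\[
\Sigma=\operatorname{diag}(M,M^{-1},\dots,M^{-1}),\qquad
\beta^*=\frac{e_1}{\sqrt M}+\sqrt{\frac M{p-1}}\,\zeta,\qquad
n=\lceil\gamma^{-2}M^3p^2\log p\rceil .
\]
Then $\Delta=\sqrt2$ and $m=\sigma=\sqrt M$. We take $a=\sqrt M$, $q=0$ and $R=p$, so that $\sigma MR\eps\to\gamma$ as $p\to\infty$.

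\begin{proposition}
In this model, $\norm{\hb-\beta^*}_1\ge\frac14a\gamma\cdot\sigma MR\eps$ with probability tending to one as $p\to\infty$.
\end{proposition}

For a small fixed $\gamma$, condition \eqref{n} holds, and taking $M$ large shows that the constant in Theorem~\ref{thm} must grow linearly in $a$. Taking $M=1$ and $\gamma$ large shows that, for $q=0$, the factor $R^2$ in \eqref{n} cannot be replaced by $o(R^2)$.

\begin{proof}
For large $p$, condition \eqref{strong} holds. Add $\zeta$ to $V$. By the proof of Lemma~\ref{lem:ev}, $\cE_1\cap\cE_2$ still has probability tending to one. On this event, \eqref{facts} holds and $(\beta^*,\tau^*)$ is feasible. For large $p$ we also have
\[
\zeta^\top\hS\zeta\le2p/M,\qquad \norm{\hS\zeta}_\infty\le1/M+8\eps\sqrt p\le2/M .
\]
Put $T=\gamma\sqrt M\ge\tau^*$ and $h=\sigma M\eps T=O(1/p)$. Then $h\norm{\hS\zeta}_\infty\le\lambda\hs T$ and $h(\zeta^\top\hS\zeta)^{1/2}\le T$ for large $p$, so $(\beta^*-h\zeta,\tau^*+T)$ is feasible. Moreover, $\norm{\beta^*-h\zeta}_1=\norm{\beta^*}_1-(p-1)h$. By optimality and $c\le1/(6\sqrt M)$,
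\[
\norm{\hb-\beta^*}_1\ge\norm{\beta^*}_1-\norm{\hb}_1\ge(p-1)h-4cT^2\ge\big(\tfrac13-o(1)\big)\gamma^2\sqrt M .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Cai and Liu(2011)]{CL}
T.~T. Cai and W.~Liu. A direct estimation approach to sparse linear discriminant analysis. \emph{Journal of the American Statistical Association}, 106:1566--1577, 2011.

\bibitem[Cai and Zhang(2019)]{CZ}
T.~T. Cai and L.~Zhang. High dimensional linear discriminant analysis: optimality, adaptive algorithm and missing data. \emph{Journal of the Royal Statistical Society, Series B}, 81:675--705, 2019.

\bibitem[Fang et~al.(2023)]{F}
E.~X. Fang, Y.~Mei, Y.~Shi, Q.~Xu and T.~Zhao. Pivotal estimation of linear discriminant analysis in high dimensions. \emph{Journal of Machine Learning Research}, 24(302):1--45, 2023.

\bibitem[Gautier and Tsybakov(2011)]{GT}
E.~Gautier and A.~B. Tsybakov. High-dimensional instrumental variables regression and confidence sets. arXiv:1105.2454, 2011.

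\bibitem[Javanmard and Montanari(2014)]{JM}
A.~Javanmard and A.~Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. \emph{Journal of Machine Learning Research}, 15:2869--2909, 2014.

\bibitem[Negahban et~al.(2012)]{NRWY}
S.~N. Negahban, P.~Ravikumar, M.~J. Wainwright and B.~Yu. A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. \emph{Statistical Science}, 27:538--557, 2012.

\bibitem[Raskutti et~al.(2010)]{RWY10}
G.~Raskutti, M.~J. Wainwright and B.~Yu. Restricted eigenvalue properties for correlated Gaussian designs. \emph{Journal of Machine Learning Research}, 11:2241--2259, 2010.

\bibitem[Raskutti et~al.(2011)]{RWY11}
G.~Raskutti, M.~J. Wainwright and B.~Yu. Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Transactions on Information Theory}, 57:6976--6994, 2011.

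\bibitem[van de Geer and B\"uhlmann(2009)]{vdGB}
S.~A. van de Geer and P.~B\"uhlmann. On the conditions used to prove oracle results for the Lasso. \emph{Electronic Journal of Statistics}, 3:1360--1392, 2009.

\bibitem[Wainwright(2019)]{W}
M.~J. Wainwright. \emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}. Cambridge University Press, 2019.

\bibitem[Ye and Zhang(2010)]{YZ}
F.~Ye and C.-H. Zhang. Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in $\ell_r$ balls. \emph{Journal of Machine Learning Research}, 11:3519--3540, 2010.

\end{thebibliography}
\end{document}
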